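\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,slashed}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\olg}{\overline g}
\newcommand{\oln}{\overline\nabla}
\newcommand{\olD}{\overline{\slashed D}}
\newcommand{\olS}{\overline\Sigma}
\newcommand{\wM}{\widetilde M}
\newcommand{\Dec}{\mathcal I^{\geq}}
\newcommand{\Decstr}{\mathcal I^{>}}
\newcommand{\Inv}{\mathcal I^{\mathrm{inv}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
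\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dirac--Witten harmonic spinors and the fundamental group]{Dirac--Witten harmonic spinors and the fundamental group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(g,K)$ be an initial data set on a closed connected spin manifold~$M$, and assume the dominant energy condition. Ammann and Gl\"ockle proved that if the Dirac--Witten operator has a kernel, then $\pi_1(M)$ is virtually solvable of derived length at most~$2$. We give a short proof which consists in solving one linear equation and integrating by parts twice. It shows more: $M$ carries a Riemannian metric with a parallel spinor, so that $\pi_1(M)$ is virtually abelian. Ammann and Gl\"ockle also proved a version of their theorem for initial data triples, with no energy condition. We give a short and independent proof of that version as well.
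\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation for studying the kernel}
A spacelike hypersurface $M$ of a time-oriented Lorentzian manifold inherits a metric $g$ and a second fundamental form $K$. The dominant energy condition (DEC) is an inequality for the pair $(g,K)$ which generalizes non-negative scalar curvature. If $M$ is closed and spin and the inequality is strict, then the Dirac--Witten operator $\olD$ from Witten's proof of the positive energy theorem \cite{witten,parker.taubes} is invertible. Gl\"ockle \cite{gloeckle} used this to find non-trivial homotopy groups in the space $\Decstr(M)$ of such pairs. To carry these results over to the space $\Dec(M)$ defined by the weak inequality, one has to know on which manifolds $\olD$ can have a kernel.

Ammann and Gl\"ockle \cite{AG} showed that this is only possible if $\pi_1(M)$ is virtually solvable of derived length at most~$2$. A spinor in the kernel is parallel for the spacetime connection, and its Dirac current is timelike or lightlike. The lightlike case is the difficult one. There $M$ is foliated by Ricci-flat hypersurfaces, by a theorem of Leistner and Lischewski \cite{LL}. The proof in \cite[Sec.~5.4--5.7, App.~A, B]{AG} treats compact and dense leaves separately. For dense leaves it constructs smooth families of isometries between the leaves, and then a principal torus bundle structure on a finite covering of~$M$.

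\subsection{Results of this article}
We prove the following two statements for a closed connected spin manifold~$M$. Their proofs are independent, and each of them implies the theorem just quoted.

\begin{enumerate}
\item If $(g,K)$ satisfies DEC and $\ker\olD\neq0$, then $M$ carries a Ricci-flat metric with a parallel spinor. In particular $\pi_1(M)$ is virtually abelian, see Theorem~\ref{thm.dec}.
\item If $(g,K)$ is arbitrary and admits a non-zero parallel spinor, then a finite index subgroup of $\pi_1(M)$ is an extension of $\ZZ^b$ by $\ZZ^a$, see Theorem~\ref{thm.triples}.
\end{enumerate}

The first statement is optimal, since a metric $h$ with a parallel spinor gives a pair $(h,0)$ which satisfies DEC and has $\ker \olD\neq 0$. It confirms, for initial data triples, the expectation formulated at the end of \cite[Sec.~5.7]{AG}. Its proof uses no foliation. The idea is that the lightlike case never occurs alone. If it did, then for $\phi\in\ker\olD$ with Riemannian Dirac current $U$ we could solve $\olD\psi=U\cdot\phi$. One integration by parts turns this equation into $\oln\psi=U\otimes\phi$. A second one shows that the nowhere vanishing vector field $U$ is a gradient, which is absurd.

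The second statement is the general form of the result on $\pi_1(M)$ in \cite{AG}. We prove it, as they do, for generalized initial data triples, and we also determine the ranks $a$ and~$b$. Here we do use the foliation, but we only need to understand one leaf, namely a leaf in the universal covering whose euclidean factor is as large as possible. We neither compare leaves by isometries nor ask whether they are compact. The finer descriptions of $M$ as a fiber bundle in \cite{AG} are not needed, and we do not reprove them.

Let us describe the closest earlier work. In dimension $3$, Szabados \cite{szabados1,szabados2} showed that a zero mode under DEC forces flatness. Ammann, Gl\"ockle and Kr\"oncke \cite{AGK} proved that spatially compact quotients of pp-waves with closed wave fronts, null Ricci curvature and DEC are vacuum and locally products. This corresponds to the case of compact leaves in~(1). We are not aware of a previous proof of (1) in general. Correcting a given spinor to a harmonic one is of course Witten's method: on the universal covering, where $U=\operatorname{grad}s$, we replace $s\phi$ by the harmonic spinor $s\phi-\psi$.

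Concerning (2), splitting theorems for leaves of non-negative Ricci curvature are due to Adams and Freire \cite{adams.freire} and to Adams and Stuck \cite{adams.stuck}. Building on the latter, Bolotov \cite{bolotov} showed that in codimension one such leaves have finitely generated, virtually abelian fundamental groups. Together with \cite{LL} this gives another route to virtual solvability. We replace these results by the one-paragraph proof of Lemma~\ref{lem.split}. The limit argument in it goes back to Cheeger and Gromoll \cite{cheeger.gromoll} and is applied to leaves in \cite{bolotov} and \cite{AG}. What shortens it here is the extremal choice of the leaf.

\subsection{Structure of the article}
Section~\ref{sec.prelim} fixes the notation and lists the classical theorems that we use. We take terminology from \cite{AG}, but no results. Statement (1) is proved in Section~\ref{sec.kernel} and statement (2) in Section~\ref{sec.triples}. Section~\ref{sec.homotopy} records the consequences for $\Dec(M)$.

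\section{Notation and preliminaries}\label{sec.prelim}

\subsection{Initial data sets and their spinors}
Let $M$ be a connected $n$-manifold, $n\geq1$, with an \emph{initial data set} $(g,K)$, i.e.\ a Riemannian metric and a symmetric $2$-tensor. We use $g$ to identify vectors with $1$-forms and to view $K$ as an endomorphism. We set
\[
2\rho=\scal^g+(\tr K)^2-|K|^2,\qquad j=\divg K-d\tr K,
\]
and DEC is the inequality $\rho\geq|j|$.

The bundle $E=TM\oplus\RR e_0$ has a Lorentzian metric $\olg$ which extends $g$ and for which $e_0$ is the future unit normal of $TM$. It has the metric connection
\[
\oln_XY=\nabla_XY+K(X,Y)e_0,\qquad \oln_Xe_0=K(X).
\]
As $K$ is symmetric, vector fields $X,Y$ on $M$ satisfy
\begin{equation}\label{eq.torsion}
\oln_XY-\oln_YX=[X,Y].
\end{equation}

If $M$ is spin, let $\olS M$ be the spinor bundle associated to a non-zero finite-dimensional $\Cl_{n,1}$-module. The module may be real or complex and need not be irreducible. Our convention is $X\cdot X=-\olg(X,X)$, and a $2$-form $\omega$ on $M$ acts as $\sum_{a<b}\omega(e_a,e_b)\,e_a\cdot e_b$ in an orthonormal frame. The bundle $\olS M$ has a positive definite, $\nabla$-parallel scalar product for which $e_0$ acts symmetrically and $TM$ acts skew-symmetrically. We always take its \emph{real part}, written $\ip{\cdot}{\cdot}$. Thus
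\begin{equation}\label{eq.clifford}
\ip{X\cdot\phi}{Y\cdot\phi}=g(X,Y)\,|\phi|^2\qquad\text{for }X,Y\in TM.
\end{equation}
The connection of $E$ induces the connection
\[
\oln_X\phi=\nabla_X\phi-\tfrac12\,e_0\cdot K(X)\cdot\phi .
\]
Clifford multiplication by $E$ and the indefinite form $\ip{e_0\cdot\phi}{\psi}$ are $\oln$-parallel. For sections of $E$ and $\olS M$, ``parallel'' will always refer to $\oln$.

The \emph{Dirac--Witten operator} $\olD=\sum_{a=1}^ne_a\cdot\oln_{e_a}$ is elliptic and formally self-adjoint. It satisfies the Schr\"odinger--Lichnerowicz formula \cite{witten,parker.taubes,hijazi.zhang}
\begin{equation}\label{eq.SL}
\olD^2=\oln^*\oln+\tfrac12(\rho-e_0\cdot j\,\cdot).
\end{equation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$-product and the $L^2$-norm. If $M$ is closed and DEC holds, then \eqref{eq.SL} gives
\begin{equation}\label{eq.witten}
\|\oln\psi\|\leq\|\olD\psi\|\qquad\text{for all }\psi\in\Gamma(\olS M).
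\end{equation}
In that case $\ker\olD$ is the space of parallel spinors.

\subsection{Dirac currents}
For spinors $\phi,\psi$ we define $V_{\phi,\psi}\in E$ by the condition $\olg(V_{\phi,\psi},X)=-\ip{e_0\cdot X\cdot\phi}{\psi}$ for all $X\in E$. In components,
\[
V_{\phi,\psi}=\ip{\phi}{\psi}\,e_0-U_{\phi,\psi},\qquad
g(U_{\phi,\psi},X)=\ip{e_0\cdot X\cdot\phi}{\psi}\quad\text{for }X\in TM.
\]
This is symmetric in $\phi$ and $\psi$. The definition only involves parallel operations, so
\begin{equation}\label{eq.leibniz}
\oln_XV_{\phi,\psi}=V_{\oln_X\phi,\psi}+V_{\phi,\oln_X\psi}.
\end{equation}
The $1$-form $U_{\phi,\psi}$ is the restriction of $-\olg(V_{\phi,\psi},\cdot)$ to $TM$. Hence \eqref{eq.torsion} yields
\begin{equation}\label{eq.dU}
dU_{\phi,\psi}(X,Y)=-\olg(\oln_XV_{\phi,\psi},Y)+\olg(\oln_YV_{\phi,\psi},X).
\end{equation}
One calls $V_\phi=V_{\phi,\phi}$ and $U_\phi=U_{\phi,\phi}$ the Lorentzian and the Riemannian \emph{Dirac current} of $\phi$. The next lemma is well known.

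\begin{lemma}\label{lem.current}
Let $\phi\neq0$ be parallel. Then $V_\phi$ is parallel, nowhere zero and future-causal, and $dU_\phi=0$. If $V_\phi$ is lightlike, then $|U_\phi|=|\phi|^2>0$ and $V_\phi\cdot\phi=0$.
\end{lemma}

\begin{proof}
The spinor $\phi$ has no zeros. Equations \eqref{eq.leibniz} and \eqref{eq.dU} give $\oln V_\phi=0$ and $dU_\phi=0$. At a given point write $U_\phi=|U_\phi|\,\nu$ with $|\nu|=1$. As $e_0\cdot\nu$ is a symmetric involution, we have $|U_\phi|=\ip{e_0\cdot\nu\cdot\phi}{\phi}\leq|\phi|^2$. Equality means $\nu\cdot\phi=e_0\cdot\phi$, and then $V_\phi=|\phi|^2(e_0-\nu)$ annihilates $\phi$.
\end{proof}

\subsection{Timelike parallel sections}
The following lemma is proved in \cite[Sec.~5.2]{AG} for $T$ proportional to $V_\phi$, by constructing a spacetime. One can also argue directly on~$M$.

\begin{lemma}\label{lem.timelike}
Let $\phi\neq0$ be a parallel spinor and $T$ a parallel section of $E$ with $\olg(T,T)=-1$. Then $h(X,Y)=g(X,Y)+\olg(X,T)\,\olg(Y,T)$ is a Riemannian metric on $M$ with a non-zero parallel spinor. In particular it is Ricci-flat.
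\end{lemma}

\begin{proof}
We may assume that $T$ is future-directed. The orthogonal projection $E\to T^\perp$ commutes with $\oln$ and restricts to an isometry $(TM,h)\to(T^\perp,\olg)$. Under this isometry $\oln$ becomes a metric connection on $(TM,h)$, which is torsion-free by \eqref{eq.torsion}. So it is the Levi-Civita connection. The spin frames of $E$ with timelike vector $T$ form a $\Spin(n)$-reduction which is preserved by the connection, and this reduction is a spin structure for $(M,h)$. (It is the given one topologically, as $T$ can be deformed to $e_0$.) Thus $(\olS M,\oln)$ is the spinor bundle of $(M,h)$ for the underlying $\Cl_n$-module. Its complexification is a sum of irreducible spinor bundles, and a non-zero component of $\phi$ is the required spinor.
\end{proof}

\subsection{Classical structure theorems}\label{subsec.classical}
A \emph{line} is a unit speed geodesic, defined on $\RR$, which minimizes length between any two of its points. We will use three classical theorems.
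\begin{itemize}
\item[(S)] A complete connected Riemannian manifold with $\Ric\geq0$ is isometric to a product $P\times\RR^\ell$, where $P$ contains no line \cite{cheeger.gromoll}.
\item[(R)] A closed connected Ricci-flat manifold has a finite Riemannian covering which is the product of a flat torus and a closed simply connected manifold \cite{cheeger.gromoll,fischer.wolf}.
\item[(B)] Every discrete subgroup of $\Isom(\RR^\ell)$, cocompact or not, has a finite index subgroup isomorphic to $\ZZ^a$ for some $a\leq\ell$ (Bieberbach, see \cite[Sec.~5.4]{ratcliffe}).
\end{itemize}

\section{The kernel of the Dirac--Witten operator under DEC}\label{sec.kernel}

In this section $M$ is a closed connected spin manifold.

\subsection{An integral formula}
Both integrations by parts mentioned in the introduction are instances of the same formula.

\begin{lemma}\label{lem.parts}
Let $\phi$ be parallel. Then every $1$-form $\beta$ and every spinor $\psi$ satisfy
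\begin{equation}\label{eq.parts}
(d\beta\cdot\phi,\psi)=(\beta\cdot\phi,\olD\psi)-(\beta\otimes\phi,\oln\psi).
\end{equation}
\end{lemma}

\begin{proof}
The endomorphism $e_0\cdot K(\beta)$ is symmetric, and $\nabla_\beta\phi=\frac12e_0\cdot K(\beta)\cdot\phi$. Hence
\begin{align*}
\oln^*(\beta\otimes\phi)&=-(\divg\beta)\phi-\nabla_\beta\phi-\tfrac12e_0\cdot K(\beta)\cdot\phi
=-(\divg\beta)\phi+K(\beta)\cdot e_0\cdot\phi,\\
\olD(\beta\cdot\phi)&=\sum_ae_a\cdot(\oln_{e_a}\beta)\cdot\phi
=d\beta\cdot\phi-(\divg\beta)\phi+K(\beta)\cdot e_0\cdot\phi .
\end{align*}
Subtract the first line from the second and pair with $\psi$.
\end{proof}

\subsection{From the kernel to a Ricci-flat metric}

\begin{theorem}\label{thm.dec}
Let $(g,K)$ be an initial data set satisfying DEC on a closed connected spin manifold $M$ of dimension $n$, and assume $\ker\olD\neq0$. Then $E$ has a timelike parallel section, and $M$ carries a Ricci-flat metric with a non-zero parallel spinor. In particular, $M$ is finitely covered by the product of a torus and a closed simply connected manifold, and $\pi_1(M)$ has a finite index subgroup isomorphic to $\ZZ^a$ with $a\leq n$.
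\end{theorem}

\begin{proof}
By \eqref{eq.witten} the elements of $\ker\olD$ are parallel. In view of Lemma~\ref{lem.timelike} and (R) it suffices to find a timelike parallel section of $E$. Suppose that there is none. Fix $0\neq\phi\in\ker\olD$ and write $V=V_\phi=ue_0-U$. By Lemma~\ref{lem.current}, $V$ is lightlike, $|U|=u>0$ and $dU=0$.

\smallskip
\emph{Step 1: There is a spinor $\psi$ with $\olD\psi=U\cdot\phi$.}
Let $0\neq\chi\in\ker\olD$. The section $V+V_\chi$ is parallel, hence nowhere timelike. Both summands are future-causal, so they are lightlike and proportional. Lemma~\ref{lem.current} gives $V\cdot\chi=0$, that is,
\begin{equation}\label{eq.null}
U\cdot\chi=u\,e_0\cdot\chi\qquad\text{for all }\chi\in\ker\olD .
\end{equation}
As $e_0$ is symmetric and $U$ is skew-symmetric, it follows that
\[
\ip{U\cdot\phi}{\chi}=\ip{\phi}{u\,e_0\cdot\chi}=\ip{\phi}{U\cdot\chi}=-\ip{U\cdot\phi}{\chi}.
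\]
So $U\cdot\phi$ is orthogonal to the kernel of the self-adjoint elliptic operator $\olD$, and the Fredholm alternative provides a smooth solution $\psi$.

\smallskip
\emph{Step 2: We have $\oln\psi=U\otimes\phi$.}
Let $c=\|U\cdot\phi\|^2=\|U\otimes\phi\|^2$. Formula \eqref{eq.parts} for the closed form $\beta=U$ says $(U\otimes\phi,\oln\psi)=c$, and \eqref{eq.witten} says $\|\oln\psi\|^2\leq c$. Therefore
\[
\|\oln\psi-U\otimes\phi\|^2\leq c-2c+c=0 .
\]

\smallskip
\emph{Step 3: The form $U$ is exact.}
Step 2 and \eqref{eq.leibniz} give
\begin{equation}\label{eq.chain}
\oln V_{\phi,\psi}=U\otimes V,\qquad \oln V_\psi=2\,U\otimes V_{\phi,\psi}.
\end{equation}
Put $f=\ip{\phi}{\psi}/u$. By \eqref{eq.null} we have $g(U_{\phi,\psi},U)=u\ip{\phi}{\psi}=f|U|^2$. Hence
\[
U_{\phi,\psi}=fU+Y\quad\text{and}\quad V_{\phi,\psi}=fV-Y,\qquad\text{where }Y\perp U .
\]
We apply \eqref{eq.parts} to $\beta=U_\psi$. By Steps 1 and 2 the integrand on the right hand side is $\ip{\beta\cdot\phi}{U\cdot\phi}-g(\beta,U)|\phi|^2$, which vanishes by \eqref{eq.clifford}. For the left hand side, \eqref{eq.dU} and \eqref{eq.chain} give $d\beta=2\,U\wedge U_{\phi,\psi}=2\,U\wedge Y$, and \eqref{eq.null} gives
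\[
(U\wedge Y)\cdot\phi=-Y\cdot U\cdot\phi=u\,e_0\cdot Y\cdot\phi .
\]
We obtain
\[
0=\int_Mu\,\ip{e_0\cdot Y\cdot\phi}{\psi}=\int_Mu\,g(U_{\phi,\psi},Y)=\int_Mu\,|Y|^2 .
\]
Thus $Y=0$ and $V_{\phi,\psi}=fV$. The first equation in \eqref{eq.chain} now reads $df=U$.

\smallskip
At a maximum of $f$ this contradicts $|U|>0$.
\end{proof}

\begin{remark}
The data in Theorem~\ref{thm.dec} are vacuum. Let $T$ be timelike and parallel. By \eqref{eq.SL} the vector $J=\rho e_0-j$ annihilates the parallel spinors $\phi$ and $T\cdot\phi$, so the Clifford relation gives $\olg(J,T)=0$. As $\olg(J,J)\leq0$, we get $J=0$.
\end{remark}

\section{Initial data triples without an energy condition}\label{sec.triples}

We now drop DEC. Nothing from Section~\ref{sec.kernel} will be used.

\begin{definition}[cf.\ \cite{AG}]
An \emph{initial data triple} $(g,K,\phi)$ on a connected spin manifold is an initial data set together with a parallel spinor $\phi\neq0$. For a \emph{generalized} initial data triple on $M$ one only requires that the universal covering $\wM$ is spin, that $\phi\neq0$ is a parallel spinor on $\wM$, and that $U_\phi$ descends to $M$. The triple is called \emph{timelike} or \emph{lightlike} according to the type of $V_\phi$.
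\end{definition}

Every initial data triple is a generalized one. For a generalized triple the function $|\phi|^4-|U_\phi|^2=-\olg(V_\phi,V_\phi)$ is constant, so $V_\phi$ descends to $M$ as well.

\subsection{The leaves of a lightlike triple}
In the lightlike case $U_\phi$ is a closed $1$-form without zeros, so its kernel $F\subset TM$ is tangent to a foliation. The following fact is due to Leistner and Lischewski \cite{LL}. We include a direct proof.

\begin{lemma}\label{lem.ricci}
The leaves of a lightlike generalized initial data triple are Ricci-flat.
\end{lemma}

\begin{proof}
We work on $\wM$ and write $V=V_\phi$. The subbundles $\RR V\subset V^\perp=F\oplus\RR V$ of $E$ are parallel. So $\oln$ induces a metric connection on $V^\perp/\RR V\cong F$. Along a leaf $Q$ it is torsion-free by \eqref{eq.torsion}, hence it is the Levi-Civita connection of $Q$.

Let $X,Y\in TQ$, let $\overline R$ be the curvature of $E$, and let $\omega\in\Lambda^2E$ be dual to $\olg(\overline R(X,Y)\,\cdot\,,\cdot)$. The curvature of $\olS M$ on $(X,Y)$ is Clifford multiplication by $\frac12\omega$, so $\omega\cdot\phi=0$. From $\overline R(X,Y)V=0$ we get $\omega\in\Lambda^2V^\perp=\Lambda^2F\oplus(F\wedge V)$. The second summand annihilates $\phi$ by Lemma~\ref{lem.current}. By the first paragraph the component in $\Lambda^2F$ corresponds to $R^Q(X,Y)$. In an orthonormal basis $(e_a)$ of $F$ this means
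\[
\sum_{a<b}g\bigl(R^Q(X,Y)e_a,e_b\bigr)\,e_a\cdot e_b\cdot\phi=0 .
\]
Set $X=e_c$, multiply by $e_c$ and sum over $c$. As in the Riemannian case, the first Bianchi identity reduces the result to $\Ric^Q(Y)\cdot\phi=0$. By \eqref{eq.clifford}, $\Ric^Q(Y)=0$.
\end{proof}

\subsection{A leaf with maximal euclidean factor}\label{subsec.leaf}
Spinors play no role in this subsection. Let $(M,g)$ be a closed connected Riemannian $n$-manifold, and let $U$ be a closed nowhere vanishing $1$-form whose leaves have $\Ric\geq0$. Let $\Gamma=\pi_1(M)$ act on $\wM$ by deck transformations, and choose $s\colon\wM\to\RR$ with $ds=U$. Then $s\circ\gamma=s+S(\gamma)$ defines a homomorphism $S\colon\Gamma\to\RR$. Its image, the group of periods of $U$, is isomorphic to some $\ZZ^b$. We have $b\geq1$, because an exact form on $M$ has a zero.

The flow of $U/|U|^2$ identifies $\wM$ with a product $Q\times\RR$ such that $s$ is the second coordinate. In particular $Q$ is connected. The leaves $Q_t=s^{-1}(t)$ are closed in $\wM$, hence complete. Their metrics form a smooth family $g_t$ on $Q$, and $\Gamma$ permutes them isometrically. By (S) we have $Q_t=P_t\times\RR^{\ell(t)}$, where $P_t$ contains no line. A minimizing geodesic in a product has minimizing components. Thus every line in $Q_t$ is tangent to the euclidean factor.

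We fix a leaf $P\times\RR^\ell$ for which $\ell=\ell(t)$ is maximal.

\begin{lemma}\label{lem.split}
The factor $P$ is compact.
\end{lemma}

\begin{proof}
Otherwise $P$ contains a minimizing segment of length $2i$ for every $i\in\mathbb N$. Its direction at the midpoint and a basis of $\RR^\ell$ give $\ell+1$ orthonormal vectors at a point $x_i$, whose geodesics in the leaf minimize on $[-i,i]$. We move the $x_i$ into a fixed compact set by deck transformations, say $x_i\in Q_{t_i}$. After passing to a subsequence, the vectors converge to $\ell+1$ orthonormal vectors at a point of some leaf $Q_\tau$, and $t_i\to\tau$. Let $c$ be the $g_\tau$-geodesic in $Q$ defined by one of them. It is the pointwise limit of the corresponding $g_{t_i}$-geodesics $c_i$. For every path $\sigma$ in $Q$ from $c(-r)$ to $c(r)$ and for $i\geq r$ we have
\[
2r=\operatorname{dist}_{g_{t_i}}\bigl(c_i(-r),c_i(r)\bigr)\leq\operatorname{length}_{g_{t_i}}(\sigma)+o(1)\longrightarrow\operatorname{length}_{g_\tau}(\sigma).
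\]
So $c$ is a line. Hence $\ell(\tau)\geq\ell+1$, contradicting the choice of $\ell$.
\end{proof}

To pass to the fundamental group we need a standard fact from group theory.

\begin{lemma}\label{lem.group}
Let $G$ be a group with a finite normal subgroup $H$ such that $G/H\cong\ZZ^m$. Then $G$ has a finite index subgroup isomorphic to $\ZZ^m$.
\end{lemma}

\begin{proof}
The centralizer $C$ of $H$ has finite index in $G$. Choose $c_1,\dots,c_m\in C$ which map to a basis of the image of $C$ in $\ZZ^m$. Their commutators lie in $H\cap C$ and are therefore central in $C$. For $k=|H|$ we get $[c_p^k,c_q^k]=[c_p,c_q]^{k^2}=1$. So $c_1^k,\dots,c_m^k$ generate a subgroup as claimed.
\end{proof}

\begin{proposition}\label{prop.group}
A finite index subgroup $\Gamma_1$ of $\Gamma$ fits into an exact sequence $0\to\ZZ^a\to\Gamma_1\to\ZZ^b\to0$. Moreover $a+b=\ell+1\leq n$.
\end{proposition}

\begin{proof}
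The group $N=\ker S$ acts isometrically and properly discontinuously on the leaf $P\times\RR^\ell$. An isometry maps lines to lines, so it preserves the tangent spaces of both factors and is a product of isometries. As $P$ is compact, the resulting homomorphism $N\to\Isom(\RR^\ell)$ has finite kernel and discrete image. By (B) and Lemma~\ref{lem.group}, $N$ contains some $\ZZ^a$ with finite index. Being finitely generated, $N$ has only finitely many subgroups of this index. Their intersection $A\cong\ZZ^a$ is characteristic in $N$, and thus normal in $\Gamma$. Now $N/A$ is a finite normal subgroup of $\Gamma/A$ with quotient $\ZZ^b$. Lemma~\ref{lem.group} gives a finite index subgroup $\Gamma_1/A\cong\ZZ^b$, and this is the exact sequence.

It remains to compute $a+b$. We use homology with coefficients in $\ZZ/2$, and say that a space has \emph{height} $d$ if $H_d=\ZZ/2$ and $H_k=0$ for $k>d$. An infinite cyclic covering $Z'\to Z$ with generating deck transformation $\gamma$ has the exact sequence \cite{milnor}
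\[
\cdots\to H_k(Z')\to H_k(Z)\to H_{k-1}(Z')\xrightarrow{\ \gamma_*-1\ }H_{k-1}(Z')\to\cdots .
\]
If $Z'$ has height $d$, then $\gamma_*=1$ on $H_d(Z')$, so $Z$ has height $d+1$. Now $\wM\simeq P$ has height $n-1-\ell$, the closed manifold $\Gamma_1\backslash\wM$ has height $n$, and $\wM\to\Gamma_1\backslash\wM$ is a composition of $a+b$ infinite cyclic coverings. Hence $a+b=\ell+1$.
\end{proof}

\subsection{Conclusions}

\begin{theorem}[Ammann--Gl\"ockle]\label{thm.triples}
Let $M$ be a closed connected $n$-manifold with a generalized initial data triple $(g,K,\phi)$. Then $\pi_1(M)$ is virtually solvable of derived length at most~$2$. More precisely:
\begin{enumerate}
\item If the triple is timelike, then $M$ has a Ricci-flat metric with a non-zero parallel spinor on $\wM$, and even on $M$ if $\phi$ is defined on $M$. The group $\pi_1(M)$ has a finite index subgroup $\ZZ^a$ with $a\leq n$.
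\item If the triple is lightlike, then $b_1(M)\neq0$, and a finite index subgroup $\Gamma_1$ of $\pi_1(M)$ fits into an exact sequence
\[
0\to\ZZ^{\ell-k}\to\Gamma_1\to\ZZ^{k+1}\to0,\qquad 0\leq k\leq\ell<n .
\]
Here $k+1$ is the rank of the group of periods of $U_\phi$, and some leaf in $\wM$ is isometric to $P\times\RR^\ell$ with $P$ closed.
\end{enumerate}
\end{theorem}

\begin{proof}
In the timelike case let $T$ be the normalization of $V_\phi$. We apply Lemma~\ref{lem.timelike} on the manifold on which $\phi$ is defined. As $T$ descends to $M$, so does $h$, and (R) applies. In the lightlike case, Lemmas~\ref{lem.current} and~\ref{lem.ricci} show that $U=U_\phi$ satisfies the assumptions of Subsection~\ref{subsec.leaf}. The claim is then Lemma~\ref{lem.split} and Proposition~\ref{prop.group}, with $k=b-1$.
\end{proof}

\section{Homotopy groups of \texorpdfstring{$\Dec(M)$}{the space of DEC initial data}}\label{sec.homotopy}

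Let $M$ be a closed connected spin $n$-manifold, and let $\Inv(M)\supset\Decstr(M)$ be the space of initial data sets whose $\Cl_{n,1}$-linear Dirac--Witten operator is invertible. Gl\"ockle's index difference \cite{gloeckle} only depends on invertibility, so it is a map $\pi_k(\Inv(M))\to\KO^{-n-k}(\mathrm{pt})$. By \cite{gloeckle}, which relies on \cite{BERW,CSS} for the second point, it has the following properties.
\begin{itemize}
\item If $\alpha(M)\neq0$, it distinguishes the path components of the elements $(g,\tau g)$ and $(g,-\tau g)$ of $\Decstr(M)$, where $\tau$ is a large constant.
\item If $n\geq6$, $h$ has positive scalar curvature, $k\geq1$ and $n+k\equiv0,1,2,4\bmod 8$, then it is non-trivial on $\pi_k(\Decstr(M),(h,0))$. If the target is $\ZZ/2$, it is split surjective on this group.
\end{itemize}
We recover the application in \cite[Sec.~6.3]{AG}, where it is assumed that $M$ carries no initial data triple at all.

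\begin{corollary}
We have $\Dec(M)\subset\Inv(M)$ if and only if $M$ has no Riemannian metric with a non-zero parallel spinor. In this case, for instance if $\pi_1(M)$ is not virtually abelian, both statements above hold for $\Dec(M)$ in place of $\Decstr(M)$.
\end{corollary}

\begin{proof}
If $h$ has a non-zero parallel spinor, then $(h,0)\in\Dec(M)\setminus\Inv(M)$. The converse is Theorem~\ref{thm.dec}. Given the inclusions $\Decstr(M)\subset\Dec(M)\subset\Inv(M)$, the index difference on $\pi_k(\Decstr(M))$ factors through $\pi_k(\Dec(M))$.
\end{proof}

\end{document}
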